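\documentclass[english,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PD}{\mathcal{PD}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\allowdisplaybreaks

\begin{document}

\title{A Short Analysis of the DD Algorithm for \\ Sparsity-Constrained Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Group testing seeks to find $d$ defective items among $n$ using pooled tests, each of which reports whether its pool contains a defective. For items that can enter at most $\gamma$ tests, Tan and Scarlett (2020) bounded the number of tests with which the Definite Defectives (DD) algorithm succeeds under the near-constant tests-per-item design. We give a short, self-contained proof of their theorem, with a smaller error bound. The test outcomes do not depend on which defective drew which test, so the draws can be dealt to the defectives at random after the first step of the decoder has been carried out. The analysis then reduces to counting the draws that are useless to the decoder. One application of Markov's inequality gives vanishing error probability, and one Chernoff estimate gives the full theorem. We also include short proofs of the accompanying converse and adaptive bounds.
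\end{abstract}

\section{Introduction}

Group testing asks for the defective members of a large population to be found by testing pools of items, where a pool is positive exactly when it contains a defective. The problem originated in blood screening \cite{Dor43} and is surveyed in \cite{Ald19}. A physical sample can only be split so many times, which led Gandikota \textit{et al.} \cite{Gan19} to study \emph{$\gamma$-divisible items}, each of which may enter at most $\gamma$ tests.

Tan and Scarlett \cite{Tan20} showed that the DD algorithm substantially reduces the number of non-adaptive tests needed under this constraint. This is their main achievability theorem, and its proof combines several separate probabilistic estimates. Our goal is to derive it, at full strength, from a single shuffling argument.

\subsection{Problem Setup}

There are $n$ items, and the defective set $\cD$ is uniform among the subsets of size $d$, where $1\le d<n$. A decoder sees $T$ pools and their noiseless outcomes and returns an estimate $\widehat{\cD}$. Its error probability $P_e=\PP(\widehat{\cD}\ne\cD)$ is averaged over $\cD$ and the design.

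In the \emph{near-constant tests-per-item design} \cite{Joh19}, every item makes $\gamma$ independent uniform \emph{draws} from $\{1,\dots,T\}$ and joins the tests that it draws. Different items draw independently.

\begin{definition}
Let $\PD$ be the set of items lying in no negative test. The COMP algorithm returns $\PD$. The DD algorithm \cite{Ald14} returns every item that is the only member of $\PD$ in some positive test. An \emph{intruder} is a non-defective member of $\PD$.
\end{definition}

We always have $\cD\subseteq\PD$, and every positive test contains a defective. Hence DD returns only defectives, and it fails only by missing one.

\subsection{Related Work}

It was shown in \cite{Gan19} that COMP attains $P_e\le\epsilon$ with about $e\gamma d(n/\epsilon)^{1/\gamma}$ tests. The improvement by Tan and Scarlett reads as follows, with $H_2$ denoting binary entropy in nats.

\begin{theorem}\textup{\cite[Thm.~9]{Tan20}} \label{thm:main}
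Fix $\theta,\alpha\in(0,1)$ and $c\in[0,1)$. Let $d=\Theta(n^\theta)$ and $\gamma=\Theta((\log n)^c)$, and let $\beta_n\in(0,1]$ be any decaying sequence. If the near-constant tests-per-item design has
\begin{align}
T\ge\gamma d\max\bigg\{e^{\frac1\alpha H_2(\max\{\alpha,\frac12\})}\Big(\frac d{\beta_n}\Big)^{\frac1{\alpha\gamma}},\;
2^{\frac1\gamma}\Big(\frac{n-d}d\Big)^{\frac1\gamma}\Big(\frac d{\beta_n}\Big)^{\frac1{(1-\alpha)\gamma^2}}\bigg\}, \label{eq:T}
\end{align}
then the DD algorithm satisfies
\begin{align}
P_e\le\exp\bigg(-\frac{3d}{16}\Big(\frac{\beta_n}d\Big)^{\frac1{(1-\alpha)\gamma}}\bigg)+2\exp\big(-2(\gamma d)^{1/3}\big)+2\beta_n(1+o(1)). \label{eq:Pe}
\end{align}
\end{theorem}

The proof in \cite{Tan20}, which builds on \cite{Ald14,Joh19}, has four parts. McDiarmid's inequality controls the number of positive tests, and Bernstein's inequality controls the number of intruders. An entropy bound shows that no defective shares more than a fraction $\alpha$ of its tests with other defectives. Finally, a conditional coupon-collector count shows that the intruders do not cover all of its remaining tests. The subsequent journal paper of Gebhard \textit{et al.} \cite{Geb22} states a bound with sharper constants, which we discuss in Section~\ref{sec:dd}.

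Some of our ingredients are familiar. Counting intruders is part of the standard analysis of DD \cite{Ald14,Joh19}. Matching the endpoints of edges at random is the idea of the configuration model \cite{Bol80}, and related symmetry arguments appear in group testing in \cite{Coj20,Geb23}. A per-item error bound with the same shape as our quantity $q^\gamma$ was obtained in \cite[Thm.~2]{Tan23} for a doubly-regular design with $d$ linear in $n$. What we add is the order of exposure. We postpone the assignment of draws to defectives until the very end, and this lets us treat the two causes of failure as one.

\subsection{Overview of the Paper}

\begin{itemize}
\item In Section~\ref{sec:nonadap}, we give a non-asymptotic bound for DD (Theorem~\ref{thm:dd}) and deduce Theorem~\ref{thm:main}. \emph{The whole proof is contained in Sections~\ref{sec:pf_dd} and~\ref{sec:pf_main}}, which use no other result. The rest of that section concerns tightness, including a short proof of the design-specific converse of \cite{Tan20}.
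\item In Section~\ref{sec:adap}, we record the adaptive bounds of \cite{Tan20} for completeness. There we only condense known arguments.
\end{itemize}

{\bf Notation.} Logarithms are natural, and asymptotic statements refer to $n\to\infty$. Throughout, we write
\begin{align}
m=\gamma d,\qquad p=\frac mT,\qquad q=p+\frac{n-d}d\,p^\gamma. \label{eq:q}
\end{align}
Thus $m$ is the number of draws made by the defectives, and at most a fraction $p$ of the tests are positive.

\section{The Non-Adaptive Setting} \label{sec:nonadap}

All results in this section concern the near-constant tests-per-item design.

\subsection{Analysis of the DD Algorithm} \label{sec:dd}

Let $\varphi(x)=x-1-\log x$, which is positive and decreasing on $(0,1)$.

\begin{theorem} {\em (DD Performance)} \label{thm:dd}
For all $n,d,\gamma,T$ and every $\lambda\ge q$, the DD algorithm satisfies
\begin{align}
P_e\le d\lambda^\gamma+\exp\Big(-\frac{d\lambda}2\,\varphi\Big(\frac q\lambda\Big)\Big).
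\end{align}
\end{theorem}
\begin{proof}
See Section~\ref{sec:pf_dd}.
\end{proof}

The number $q$ bounds the expected fraction of the defectives' draws that are useless to the decoder, and a defective is missed only when all $\gamma$ of its draws are useless.

\begin{corollary} \label{cor:dd}
Let $\beta\in(0,1]$ and $\lambda=(\beta/d)^{1/\gamma}$. If $q\le e^{-2}\lambda$, then DD satisfies $P_e\le\beta+e^{-d\lambda/2}$. In particular, this holds whenever
\begin{align}
T\ge\gamma d\max\bigg\{15\Big(\frac d\beta\Big)^{\frac1\gamma},\;15^{\frac1\gamma}\Big(\frac{n-d}d\Big)^{\frac1\gamma}\Big(\frac d\beta\Big)^{\frac1{\gamma^2}}\bigg\}. \label{eq:Tnew}
\end{align}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:dd} and note that $\varphi(e^{-2})>1$. Under \eqref{eq:Tnew}, each of the two terms of $q$ is at most $\lambda/15$, and $2/15<e^{-2}$.
\end{proof}

\textit{Comparisons:} The exponents in \eqref{eq:Tnew} are those of \eqref{eq:T} with both $\alpha$ and $1-\alpha$ replaced by one, so no trade-off parameter remains. If $c>0$ in the scaling regime of Theorem~\ref{thm:main}, then taking $\beta=1/\log n$ shows that
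\begin{align}
T=\gamma d\max\{d,n/d\}^{\frac{1+o(1)}\gamma} \label{eq:headline}
\end{align}
tests suffice for $P_e\to0$. By Theorems~\ref{thm:conv} and~\ref{thm:adap} below, no decoder improves on this exponent under this design.

Theorem~\ref{thm:dd} also gives a sharp constant. Suppose that $c>0$, $\theta>\frac12$, and $T\ge(1+\epsilon)\gamma d^{1+1/\gamma}$ for a fixed $\epsilon>0$. Then $q\le d^{-1/\gamma}/(1+\epsilon)+n/d^2$, and the second term is negligible. The choice $\lambda=d^{-1/\gamma}/(1+\epsilon/2)$ therefore gives $P_e\to0$. This recovers the threshold of \cite{Geb22} in this regime.

More generally, it is stated in \cite[Sec.~I-B]{Geb22} that $(1+\epsilon)\gamma d\max\{d,n/d\}^{1/\gamma}$ tests suffice for DD, with success probability $\Omega(1)$ when $\gamma$ is constant. That expression lacks the factor $d^{1/\gamma^2}$ in \eqref{eq:Tnew}. We do not reprove it in general, because the following result shows that it cannot hold for constant $\gamma$ and $\theta<\frac12$.

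\begin{proposition} \label{prop:extra}
Fix $\gamma$ and $\theta\in(0,1)$. If $d=\Theta(n^\theta)$ and $T=\Theta(d(n/d)^{1/\gamma})$, then DD fails with probability $1-o(1)$.
\end{proposition}
\begin{proof}
See Section~\ref{sec:pf_extra}.
\end{proof}

\subsection{Converse Bound for the Design}

The Smallest Satisfying Set (SSS) algorithm \cite{Ald14} returns a smallest set of items that would produce the observed outcomes. The next result contains \cite[Thm.~8 and Cor.~1]{Tan20}.\footnote{The SSS bound needs $\gamma\ge2$, as does one step of its proof in \cite{Tan20}. For $\gamma=1$, the probability in question is that of a birthday collision. It tends to $1-e^{-1/(2-2\zeta)}$, which is below $1/(2-\zeta)$ for small $\zeta$.}

\begin{theorem} {\em (Design-Specific Converse)} \label{thm:conv}
Let $d$ and $\gamma$ scale as in Theorem~\ref{thm:main}, and fix $\zeta\in(0,1)$. Set $\kappa=1/(1+(1-\zeta)^\gamma)$ if $\gamma\ge2$, and $\kappa=1/3$ if $\gamma=1$. If $T\le(1-\zeta)\gamma d^{1+1/\gamma}$, then every decoder has $P_e\ge\kappa-o(1)$. If $T$ equals this bound up to rounding, then COMP fails with probability $1-o(1)$, and SSS returns fewer than $d$ items with probability at least $\kappa-o(1)$.
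\end{theorem}
\begin{proof}
See Section~\ref{sec:pf_conv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dd} (DD Performance)} \label{sec:pf_dd}

By symmetry, we may fix $\cD$.

\paragraph{Dealing the Draws}

We generate the design in three independent stages:
\begin{enumerate}
\item Sample a list $z_1,\dots,z_m$ of independent uniform tests.
\item Sample the draws of the non-defectives.
\item Shuffle the indices $1,\dots,m$ uniformly and deal $\gamma$ of them to each defective. The defective holding index $k$ joins test $z_k$.
\end{enumerate}
Any fixed rearrangement of an i.i.d.\ list is again i.i.d., so this produces the correct distribution.

Whatever the deal, the positive tests are $z_1,\dots,z_m$. Hence \emph{the intruders are known before the deal}. Call an index $k$ \emph{spoiled} if the test $z_k$ occurs elsewhere in the list or contains an intruder. The number $B$ of spoiled indices is also known before the deal.

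A defective holding an unspoiled index $k$ is the only member of $\PD$ in test $z_k$, so DD finds it. Given the first two stages, each defective receives a uniform $\gamma$-subset of the indices, and this subset is entirely spoiled with probability $\binom B\gamma/\binom m\gamma\le(B/m)^\gamma$. A union bound over the defectives gives
\begin{align}
P_e\le d\lambda^\gamma+\PP(B>\lambda m). \label{eq:key}
\end{align}

\paragraph{Counting the Spoiled Indices}

Let $Y$ count the indices $k$ with $z_k\in\{z_1,\dots,z_{k-1}\}$, and let $G$ count the intruders. A test listed $r\ge2$ times accounts for $r\le2(r-1)$ spoiled indices, while adding $r-1$ to $Y$. Each intruder spoils at most $\gamma$ further indices. Thus $B\le2Y+\gamma G$, that is,
\begin{align}
\frac B{2\gamma}\le X:=\frac Y\gamma+\frac G2.
\end{align}

Reveal $z_1,\dots,z_m$ in order, and then the non-defectives one at a time. Given the past, index $k$ adds $1/\gamma$ to $X$ with probability at most $(k-1)/T$, and each non-defective adds $1/2$ with probability at most $p^\gamma$. So $X$ is a sum of increments in $[0,1]$ whose conditional means are bounded by constants with sum at most
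\begin{align}
\frac1\gamma\cdot\frac{m^2}{2T}+\frac{(n-d)p^\gamma}2=\frac{dq}2. \label{eq:mean}
\end{align}
For $u\ge1$ and $\xi\in[0,1]$, convexity gives $u^\xi\le1+(u-1)\xi$. An increment with conditional mean at most $\mu$ therefore multiplies $\E[u^X]$ by at most $e^{(u-1)\mu}$, and so $\E[u^X]\le e^{(u-1)dq/2}$. Markov's inequality with $u=\lambda/q$ yields
\begin{align}
\PP(B>\lambda m)\le\PP\Big(X>\frac{d\lambda}2\Big)\le u^{-d\lambda/2}e^{(u-1)dq/2}=\exp\Big(-\frac{d\lambda}2\,\varphi\Big(\frac q\lambda\Big)\Big).
\end{align}
Substituting into \eqref{eq:key} completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main} (The Bound of Tan and Scarlett)} \label{sec:pf_main}

Set $\lambda=(\beta_n/d)^{1/\gamma}$. Since $\gamma=o(\log d)$, we have $\lambda\le d^{-1/\gamma}\to0$. The two entries of the maximum in \eqref{eq:T} give, respectively,
\begin{align}
p\le\lambda^{1/\alpha}\qquad\text{and}\qquad\frac{n-d}d\,p^\gamma\le\frac12\lambda^{1/(1-\alpha)}.
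\end{align}
Both exponents are constants greater than one, so $q=o(\lambda)$. For large $n$, Corollary~\ref{cor:dd} now gives
\begin{align}
P_e\le\beta_n+e^{-d\lambda/2}\le\beta_n+\exp\Big(-\frac{3d}{16}\lambda^{1/(1-\alpha)}\Big),
\end{align}
which implies \eqref{eq:Pe}. \hfill$\square$

\smallskip
The argument applies to every $\gamma=o(\log n)$. Moreover, if only $P_e\to0$ is wanted, the exponential moment can be skipped. By \eqref{eq:mean} we have $\E[B]\le qm$, so \eqref{eq:key} and Markov's inequality give $P_e\le\beta_n+q/\lambda=\beta_n+o(1)$.

\subsection{Proof of Theorem \ref{thm:conv} (Design-Specific Converse)} \label{sec:pf_conv}

As in \cite{Ald17,Joh19,Tan20}, we look for intruders together with a \emph{masked} defective, meaning one whose tests all contain another defective. We replace the concentration bounds of \cite{Tan20} by Jensen's and Markov's inequalities.

If $p>1/(\gamma\log n)$, then \eqref{eq:count} below bounds the success probability by $\big((e\gamma\log n)^\gamma d/n\big)^d=o(1)$. For large $n$, this case does not arise when $T$ equals the stated bound. We may thus assume that $\gamma p\le1/\log n$. Write $x=dp^\gamma$, so that $x\ge(1-\zeta)^{-\gamma}\ge1$.

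\paragraph{Masked Defectives}

Let $A_i$ be the event that defective $i$ is masked, and let $Z$ count the masked defectives. The other defectives make $m-\gamma$ draws, each repeating an earlier one with probability at most $p$. They therefore occupy $W'\le m$ tests, with $\E[W']\ge(m-\gamma)(1-p)$. Since $\PP(A_i)=\E[(W'/T)^\gamma]$, Jensen's inequality gives
\begin{align}
p^\gamma\ge\PP(A_i)\ge p^\gamma(1-1/d)^\gamma(1-p)^\gamma=(1-o(1))p^\gamma.
\end{align}

For $j\ne i$, let $Q$ be the set of tests drawn by $\cD\setminus\{i,j\}$, and let $S$ be the set of tests drawn by $i$ outside $Q$. On $A_i\cap A_j$, the draws of $j$ cover $S$ and lie in $Q\cup S$. Choosing which draws cover $S$, we see that this has conditional probability at most $(\gamma/T)^{|S|}p^{\gamma-|S|}=p^\gamma d^{-|S|}$. Each successive draw of $i$ enlarges $S$ unless it hits a test already drawn, which has conditional probability at most $p$. Hence $\E[d^{-|S|}]\le(p+1/d)^\gamma$, and
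\begin{align}
\PP(Z>0)\ge\frac{\E[Z]^2}{\E[Z^2]}\ge\frac{(1-o(1))x^2}{x+x^2\big(1+\frac1{dp}\big)^\gamma}\ge\kappa-o(1).
\end{align}
The last step uses $dp\ge d^{1-1/\gamma}$, which makes $(1+\frac1{dp})^\gamma$ at most $2$ for $\gamma=1$ and at most $e^{\gamma/\sqrt d}=1+o(1)$ for $\gamma\ge2$. Deleting a masked defective changes no outcome, so the claim about SSS follows.

\paragraph{Intruders}

There are $W=m-Y$ positive tests, and $\E[Y]\le mp/2$. Markov's inequality gives
\begin{align}
\PP(W\ge m/2)\ge1-p. \label{eq:W}
\end{align}
Given a list with $W\ge m/2$, the variable $G$ is binomial with mean at least $(n-d)(p/2)^\gamma\ge(n-d)/(2^\gamma d)\to\infty$. Hence $G\to\infty$ in probability, which proves the claim about COMP.

\paragraph{Arbitrary Decoders}

If $Z>0$, then exchanging a masked defective for any intruder leaves the outcomes unchanged. At least $G+1$ sets of size $d$ are then consistent with the observations, and the posterior on the consistent sets is uniform. Any decoder thus succeeds with probability at most $\PP(Z=0)+\E[1/(G+1)]\le1-\kappa+o(1)$. \hfill$\square$

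\subsection{Proof of Proposition \ref{prop:extra} (Failure of DD for Constant $\gamma$)} \label{sec:pf_extra}

We use the three stages of Section~\ref{sec:pf_dd}, and set $h=\lceil d/\log d\rceil$. Since $p\to0$, \eqref{eq:W} gives $W\ge m/2$ with probability $1-o(1)$. Given such a list, $G$ is binomial with mean at least $(n-d)(p/2)^\gamma=\Omega(d)$, so $G\ge h$ with probability $1-o(1)$.

Condition also on the identities of the intruders. The first draws of $h$ of them are independent and uniform on the $W$ positive tests, and contain at most $h^2/(2W)=o(h)$ repeats in expectation. So with probability $1-o(1)$, at least $h/2$ indices $k$ are \emph{covered}, meaning that test $z_k$ contains an intruder.

Now deal to the first $\lfloor h/(4\gamma)\rfloor$ defectives, one index at a time. At least $h/4$ covered indices remain at every step. Given the earlier hands, each of these defectives therefore receives only covered indices with probability at least $(h/(4m))^\gamma\ge(4\gamma\log d)^{-\gamma}$. DD misses any such defective. The probability that there is none is at most $\exp\big(-\lfloor h/(4\gamma)\rfloor(4\gamma\log d)^{-\gamma}\big)=o(1)$. \hfill$\square$

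\section{The Adaptive Setting} \label{sec:adap}

We now allow each pool to depend on earlier outcomes. The following restates \cite[Thms.~6 and~7]{Tan20}, with the rounding and the standing assumption $\gamma=o(\log(n/d))$ of that paper made explicit. The counting argument goes back to \cite{Bal13}, and the algorithm is multi-stage splitting as in \cite{Li62,Tan20}.

\begin{theorem} {\em (Adaptive Bounds)} \label{thm:adap}
Any procedure, adaptive or not, that uses at most $T$ tests and tests each item at most $\gamma$ times satisfies
\begin{align}
1-P_e\le\Big(e\max\Big\{1,\frac T{\gamma d}\Big\}\Big)^{\gamma d}\Big(\frac dn\Big)^d. \label{eq:count}
\end{align}
Hence, if $\gamma=o(\log(n/d))$ and $\gamma d\to\infty$, then attaining $P_e\le\epsilon$ for a fixed $\epsilon<1$ requires $T\ge e^{-1-o(1)}\gamma d(n/d)^{1/\gamma}$. Conversely, an adaptive procedure attains $P_e=0$ with at most $\gamma d\lceil(n/d)^{1/\gamma}\rceil$ tests.
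\end{theorem}
\begin{proof}
Add empty tests so that exactly $T\ge m$ tests are run, and fix the internal randomness of the procedure. The estimate is then a function of the outcome sequence, which has at most $m$ positive entries. The number of such sequences is
\begin{align}
\sum_{k\le m}\binom Tk\le p^{-m}(1+p)^T\le(e/p)^m.
\end{align}
Each is decoded correctly for at most one of the $\binom nd\ge(n/d)^d$ defective sets, which proves \eqref{eq:count}. Taking $m$-th roots gives the lower bound on $T$, since $(n/d)^{1/\gamma}\to\infty$ and $(1-\epsilon)^{1/m}\to1$.

For the upper bound, let $b=\lceil(n/d)^{1/\gamma}\rceil$, and place the items on distinct leaves of $d$ complete $b$-ary trees of depth $\gamma$. To test a node, pool the items below it. Test the children of every root, and then the children of every positive node. Each of the $\gamma$ levels uses at most $db$ tests and tests each item at most once. The positive leaves are exactly the defectives.
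\end{proof}

\section{Conclusion}

We have proved the DD theorem of Tan and Scarlett by dealing the defectives their draws last. The error probability is then governed by a single count, the number of spoiled indices, and the resulting bound holds for all values of the parameters. Proposition~\ref{prop:extra} shows that for constant $\gamma$, DD needs more than a constant multiple of $d(n/d)^{1/\gamma}$ tests under this design. We have not determined the exact threshold in that regime when $\theta<\frac12$.

\end{document}
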